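\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Cutsets and Metastability of 2D Ising/Potts Models]{A Cutset Approach to
Metastability: A Short Proof for Reversible and Non-reversible Two-dimensional
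Ising and Potts Models Without External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Eyring--Kramers law and the Markov
chain model reduction that Kim and Seo obtained for the zero-field Ising and
Potts models on a fixed two-dimensional torus. Both the Metropolis--Hastings
dynamics and the non-reversible cyclic dynamics are covered. A compactness
argument identifies the limiting jump rates with those of a finite network that
does not depend on the temperature. A count of disagreeing edges along rows and
columns then exhibits many disjoint cutsets of this network, and these determine
the prefactor up to an explicit error of order $1/K$, where $K$ is the shorter
side of the torus. No test function is constructed, and the saddle plateau of the
Metropolis--Hastings dynamics is never classified.
\end{abstract}

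\maketitle

\section{Introduction}\label{sec1}

A ferromagnet at low temperature stays close to a locally stable configuration
for a very long time and then moves abruptly to another one. The mathematical
theory of this behavior, called metastability, is presented in the monographs
\cite{BdH,OV}. This article deals with the $q$-state Potts model on a fixed
$K\times L$ torus \emph{without external field}. The Ising model is the case
$q=2$. The $q$ monochromatic configurations are all ground states, and the
problem is to describe the transitions among them as the inverse temperature
$\beta$ diverges.

\subsection{Earlier results on Ising and Potts models}

\subsubsection*{Non-zero external field}

In the presence of a field, the Ising model leaves its metastable state by
forming a critical droplet \cite{NS}. The saddle configurations are few and
explicit, and the sharp asymptotics of the mean transition time, known as the
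Eyring--Kramers law, was derived from them in \cite{BM}.

\subsubsection*{Zero external field}

Without a field, the saddle configurations form a large plateau. For the
Metropolis--Hastings dynamics, Nardi and Zocca \cite{NZ} found the energy
barrier, and Bet, Gallo and Nardi \cite{BGN} studied the gates. Kim and Seo
\cite{KS} obtained the Eyring--Kramers law and the Markov chain model reduction,
for this dynamics and for a non-reversible cyclic one. They classify the
configurations of the plateau, build on it explicit approximations of the
equilibrium potentials, and verify that these are accurate in the $H^{1}$-norm.
We know of no other proof of their theorems.

\subsection{Strategy of the present proof}

The theorems of \cite{KS} assert that the limiting jump rates exist, that they are
all equal, and that their common value has a certain limit as $K\to\infty$. We
treat these three assertions separately.

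\subsubsection*{Existence of the rates}

The generators of both dynamics are sums of directed cycles. Contract the cycles
below the energy barrier and delete those above it. A compactness argument shows
that the resulting network carries the limiting rates. Nothing about its shape
needs to be known for this.

\subsubsection*{Value of the rates}

Every transition has to cross each of about $KL$ disjoint cutsets, consisting of
the moves that shorten a protuberance attached to a band. The Cauchy--Schwarz
inequality across the cutsets bounds the prefactor from below, and the same
inequality along the canonical paths bounds it from above. The two bounds agree
as $K\to\infty$, so the complicated ends of the plateau can be ignored.

\subsubsection*{Equality of the rates}

For the Metropolis--Hastings dynamics this follows from the symmetry of the
spins. For the cyclic dynamics we check that the transitions between two ground
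states run through an explicit channel which has no other exit. This is the only
place where we enumerate moves.

\subsubsection*{Sources of the ideas}

Contracting valleys to express a prefactor is standard for reversible dynamics;
see \cite[Chapter 16]{BdH} and \cite{BL11,Kim}. General non-reversible finite
chains and their decomposition into cycles are treated in \cite{LX}. The cutset
bound is that of Nash-Williams \cite{NW}. Counting edges along rows and columns,
crosses, and canonical paths come from \cite{NZ}. From \cite{KS} we take the
orbits of the cyclic dynamics, the idea of tracing out third spins, the use of
the Cauchy--Schwarz inequality along canonical paths, and the one-line proof of
Theorem \ref{t_MC}-(1). What is added here is the cutset lemma (Lemma
\ref{l_cut}), the channel lemma (Lemma \ref{l_channel}), and the observation that
these two suffice.

\section{Models}\label{sec2}

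\subsection{Ising and Potts models}

Fix integers $q\ge2$ and $11\le K\le L$. Let
$\Lambda=\mathbb{T}_{K}\times\mathbb{T}_{L}$ be the discrete torus, whose $L$ rows
have $K$ sites each. Let $S=\{1,\dots,q\}$ and $\cX=S^{\Lambda}$. An edge of
$\Lambda$ is \emph{disagreeing} in $\sigma\in\cX$ if its two sites carry different
spins. The energy $H(\sigma)$ is the number of disagreeing edges, and the Gibbs
measure is $\mu_{\beta}(\sigma)=Z_{\beta}^{-1}e^{-\beta H(\sigma)}$.

For $a\in S$, let $\ba$ be the configuration identically equal to $a$, and let
$\cS$ be the set of these $q$ \emph{ground states}. They are the zeros of $H$, so
\begin{equation}\label{e_mu}
\lim_{\beta\to\infty}\frac{\mu_{\beta}(\cX\setminus\cS)}{\mu_{\beta}(\ba)}=0\;.
\end{equation}
We write $\sigma^{x,a}$ for $\sigma$ with the spin at $x$ replaced by $a$, and
$n_{\sigma}(x)$ for the number of neighbors of $x$ that carry the spin
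$\sigma(x)$.

\subsection{Reversible and non-reversible dynamics}

We consider two continuous-time Markov chains on $\cX$.
\begin{itemize}
\item The \emph{Metropolis--Hastings (MH) dynamics} jumps from $\sigma$ to
$\sigma^{x,a}\ne\sigma$ at rate $\exp\{-\beta[H(\sigma^{x,a})-H(\sigma)]_{+}\}$.
\item The \emph{cyclic dynamics} jumps from $\sigma$ to $\sigma^{x,\sigma(x)+1}$,
with addition modulo $q$, at rate
$\exp\{-\beta[\max_{a\in S}H(\sigma^{x,a})-H(\sigma)]\}$.
\end{itemize}
The two coincide for $q=2$, so we assume $q\ge3$ whenever we speak of the cyclic
dynamics. Either process is denoted by $\sigma_{\beta}(\cdot)$, its generator by
$\cL_{\beta}$, and its law and expectation from $\sigma$ by $\mathbb{P}_{\sigma}$
and $\mathbb{E}_{\sigma}$. The hitting time of a set $\cP$ is $\tau_{\cP}$.

\subsubsection*{Cells}

A \emph{cell at $x$} is a pair $\{\sigma,\sigma^{x,a}\}$ with $a\ne\sigma(x)$ for
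the MH dynamics, and an orbit $\{\sigma^{x,a}:a\in S\}$ for the cyclic dynamics.
Each cell $C$ is a directed cycle: the \emph{successor} $\sigma^{C}$ of
$\sigma\in C$ is the other member of the pair, or $\sigma^{x,\sigma(x)+1}$,
respectively. The \emph{height} of $C$ is $H(C)=\max_{\sigma\in C}H(\sigma)$. Put
\[
A_{C}f(\sigma)=\mathbf{1}\{\sigma\in C\}\,[f(\sigma^{C})-f(\sigma)]\;,\qquad
D_{C}(f)=\frac12\sum_{\sigma\in C}[f(\sigma^{C})-f(\sigma)]^{2}\;.
\]
For both dynamics,
\begin{equation}\label{e_gen}
e^{-\beta H(\sigma)}\cL_{\beta}f(\sigma)=\sum_{C}e^{-\beta H(C)}A_{C}f(\sigma)\;.
\end{equation}
Since $\sigma\mapsto\sigma^{C}$ permutes $C$,
\begin{equation}\label{e_cell}
\sum_{\sigma\in C}A_{C}f(\sigma)=0\qquad\text{and}\qquad
-\sum_{\sigma\in C}f(\sigma)A_{C}f(\sigma)=D_{C}(f)\;.
\end{equation}
In particular, $\mu_{\beta}$ is invariant.

For the cyclic dynamics, the highest member of a cell at $x$ carries at $x$ a spin
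that is least frequent among the four neighbors of $x$. Hence the cell at $x$
through $\sigma$ has height
\begin{equation}\label{e_height}
H(\sigma)+n_{\sigma}(x)-\epsilon_{\sigma}(x)\;,
\end{equation}
where $\epsilon_{\sigma}(x)=1$ if all $q$ spins occur among the neighbors of $x$,
and $\epsilon_{\sigma}(x)=0$ otherwise.

\section{Main Results}\label{sec3}

The three theorems below hold for both dynamics. They contain Theorems 3.1--3.4
of \cite{KS}.\footnote{All references to \cite{KS} are to the arXiv version, which
is the one we have consulted.} Set
\[
\Gamma=\begin{cases}2K+2&\text{for the MH dynamics}\;,\\
2K+4&\text{for the cyclic dynamics}\;,\end{cases}
\qquad\qquad
\nu_{0}=\begin{cases}1&\text{if }K<L\;,\\ 1/2&\text{if }K=L\;.\end{cases}
\]

\subsection{Energy barrier}

Each jump takes place in a unique cell. The height of a sequence of jumps is the
largest height of the cells it uses, and $\Phi(\sigma,\zeta)$ is the least height
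of a sequence of jumps from $\sigma$ to $\zeta$.

\begin{thm}\label{t_EB}
We have $\Phi(\ba,\bb)=\Gamma$ for all distinct $\ba,\bb\in\cS$.
\end{thm}

\subsection{Eyring--Kramers law}

\begin{thm}\label{t_EK}
There is a constant $\kappa>0$ such that, for all distinct $\ba,\bb\in\cS$,
\[
\lim_{\beta\to\infty}e^{-\Gamma\beta}\,\mathbb{E}_{\ba}[\tau_{\cS\setminus\{\ba\}}]
=\frac{\kappa}{q-1}\qquad\text{and}\qquad
\lim_{\beta\to\infty}e^{-\Gamma\beta}\,\mathbb{E}_{\ba}[\tau_{\bb}]=\kappa\;.
\]
It satisfies
\begin{equation}\label{e_kappa}
\frac{\nu_{0}}{4}\cdot\frac{(K-4)(L-7)}{KL}\;\le\;\kappa\;\le\;
\frac{\nu_{0}}{4}\cdot\frac{(K+4)(L-2)}{KL}\;.
\end{equation}
In particular, $|\kappa-\nu_{0}/4|\le3/K$, uniformly in $L$ and $q$.
\end{thm}

\begin{rem}
The constant $\kappa$ depends on $K$, $L$, the dynamics, and the fixed number $q$
of spins. The last dependence is not displayed in \cite{KS}, but it cannot be
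removed; see Appendix \ref{secA}.
\end{rem}

\subsection{Markov chain model reduction}

Let $Y_{\beta}(\cdot)$ be the \emph{trace} on $\cS$ of the accelerated process
$\sigma_{\beta}(e^{\Gamma\beta}\,\cdot)$, obtained by deleting the time spent
outside $\cS$. Let $Y(\cdot)$ be the Markov chain on $\cS$ that jumps from each
state to each other state at rate $1/\kappa$.

\begin{thm}\label{t_MC}
Suppose that $\sigma_{\beta}(0)=\ba\in\cS$. Then, as $\beta\to\infty$,
\begin{enumerate}
\item $\mathbb{E}_{\ba}\big[\int_{0}^{T}
\mathbf{1}\{\sigma_{\beta}(e^{\Gamma\beta}t)\notin\cS\}\,dt\big]\to0$ for every
$T>0$;
\item $Y_{\beta}(\cdot)$ converges in law, in the Skorokhod topology, to
$Y(\cdot)$ started from $\ba$.
\end{enumerate}
\end{thm}

\subsection{Comments on the proof}

Section \ref{sec4} reduces Theorems \ref{t_EK} and \ref{t_MC} to Theorem
\ref{t_EB} and a statement about a finite network, Proposition \ref{p_rho}.
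Section \ref{sec5} finds the cutsets and proves Theorem \ref{t_EB}. Sections
\ref{sec6} and \ref{sec7} prove the two parts of Proposition \ref{p_rho}. We do
not discuss the variants stated without proof in \cite[Sections 3.5 and 5]{KS}.

Besides elementary facts on finite Markov chains, we use the following properties
of traces \cite[Section 6.1]{BL10}. The trace on a set $F$ of a finite irreducible
chain with rates $r(\cdot,\cdot)$ is an irreducible Markov chain. Its rate from
$x$ to $y\ne x$ is
\begin{equation}\label{e_trace}
\sum_{z}r(x,z)\,\mathbb{P}_{z}[\,\text{the first visit to }F\text{ is at }y\,]\;,
\end{equation}
and the restriction to $F$ of an invariant measure is invariant for it.

\section{General Strategy Based on a Limiting Network}\label{sec4}

\subsection{Wells and the limiting network}

\begin{defn}
A cell is \emph{admissible} if its height is at most $\Gamma$, and \emph{low} if
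its height is less than $\Gamma$. An \emph{admissible path} is a sequence of
configurations in which any two consecutive ones lie in a common admissible cell.
Two configurations belong to the same \emph{well} if they are equal or are joined
by such a path using only low cells. The well of $\ba$ is denoted by $W_{a}$ and
is called a \emph{ground well}.
\end{defn}

The dynamics can go from any member of a cell to any other without leaving the
cell. Theorem \ref{t_EB} therefore says that the ground wells are distinct and are
joined to each other by admissible paths. We assume it for the rest of this
section.

Let $\Omega$ be the set of configurations joined to $\cS$ by admissible paths. We
define an irreducible Markov chain $\mathfrak{Z}$ on the set of wells in $\Omega$:
for each admissible cell $C\subseteq\Omega$ and each $\sigma\in C$, it jumps at
rate $1$ from the well of $\sigma$ to the well of $\sigma^{C}$. Put
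$A=\sum_{C\text{ admissible}}A_{C}$.

For $\sigma\in\Omega$, let $u_{b}(\sigma)$ be the probability that $W_{b}$ is the
first ground well visited by $\mathfrak{Z}$ when it starts from the well of
$\sigma$. Thus $u_{b}$ is the unique function on $\Omega$ that is constant on
wells and satisfies
\begin{equation}\label{e_harm}
u_{b}=\mathbf{1}\{a=b\}\ \text{ on }W_{a}\;,\qquad
\sum_{\sigma\in W}Au_{b}(\sigma)=0\ \text{ for every non-ground well }
W\subseteq\Omega\;.
\end{equation}
By \eqref{e_trace}, the trace of $\mathfrak{Z}$ on the ground wells has the rates
\[
\rho(a,b)=\sum_{\sigma\in W_{a}}Au_{b}(\sigma)\;,\qquad a\ne b\;.
\]

\subsection{Reduction to the network}

\begin{prop}\label{p_limit}
For $a\ne b$, the jump rate of $Y_{\beta}$ from $\ba$ to $\bb$ converges to
$\rho(a,b)$ as $\beta\to\infty$.
\end{prop}

\begin{proof}
Let $f_{\beta}(\sigma)=\mathbb{P}_{\sigma}[\tau_{\bb}=\tau_{\cS}]\in[0,1]$. Then
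$\cL_{\beta}f_{\beta}=0$ outside $\cS$, and by \eqref{e_trace} the rate in question
is $e^{\Gamma\beta}\cL_{\beta}f_{\beta}(\ba)$.

Multiply \eqref{e_gen} by $e^{\Gamma\beta}$ and sum over a well $W$. A low cell is
either contained in $W$ or disjoint from it, so it contributes nothing by
\eqref{e_cell}. A cell of height $\Gamma$ has weight $1$, and a higher cell has
weight at most $e^{-\beta}$. Hence
\begin{equation}\label{e_sumwell}
\sum_{\sigma\in W}Af_{\beta}(\sigma)+O(e^{-\beta})=
\begin{cases}
e^{\Gamma\beta}\cL_{\beta}f_{\beta}(\mathbf{c})&\text{if }W=W_{c}
\text{ for some }c\in S\;,\\
0&\text{otherwise}\;.
\end{cases}
\end{equation}
In particular, $e^{\Gamma\beta}\cL_{\beta}f_{\beta}(\bb)$ is bounded. Multiplying
\eqref{e_gen} by $-e^{\Gamma\beta}f_{\beta}(\sigma)$ and summing over $\cX$ now
gives
\[
\sum_{C}e^{\beta(\Gamma-H(C))}D_{C}(f_{\beta})
=-e^{\Gamma\beta}\cL_{\beta}f_{\beta}(\bb)=O(1)\;.
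\]
Thus $D_{C}(f_{\beta})\to0$ for each low cell, and every subsequential limit of
$f_{\beta}$ is constant on wells. By \eqref{e_sumwell}, such a limit solves
\eqref{e_harm}. Therefore $f_{\beta}\to u_{b}$ on $\Omega$, and \eqref{e_sumwell}
with $W=W_{a}$ finishes the proof.
\end{proof}

\begin{prop}\label{p_rho}
The following hold for both dynamics.
\begin{enumerate}
\item The rate $\rho(a,b)$ is the same for all $a\ne b$.
\item Its reciprocal $\kappa=1/\rho(a,b)$ satisfies \eqref{e_kappa}.
\end{enumerate}
\end{prop}

The common rate in (1) is positive, because the trace of $\mathfrak{Z}$ is
irreducible.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t_MC}]
By the invariance of $\mu_{\beta}$, we have
$\mathbb{P}_{\ba}[\sigma_{\beta}(t)\notin\cS]\le
\mu_{\beta}(\cX\setminus\cS)/\mu_{\beta}(\ba)$ for all $t$, so (1) follows from
\eqref{e_mu}. By Propositions \ref{p_limit} and \ref{p_rho}, the rates of
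$Y_{\beta}$ converge to those of $Y$. Since $\cS$ is finite, this gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_EK}]
Let $\cP\subseteq\cS\setminus\{\ba\}$ be non-empty, and let $G(\zeta)$ be the mean
time spent at $\zeta$ before $\tau_{\cP}$, starting from $\ba$. At each state
outside $\cP\cup\{\ba\}$, the mean numbers of entrances and exits are equal. This
says that $G/\mu_{\beta}$ is harmonic there for the time-reversed chain. As $G$
vanishes on $\cP$, the maximum principle gives
$G(\zeta)\le G(\ba)\mu_{\beta}(\zeta)/\mu_{\beta}(\ba)$ for all $\zeta$. By
\eqref{e_mu},
\[
\mathbb{E}_{\ba}[\tau_{\cP}]=\sum_{\zeta\in\cX}G(\zeta)
=(1+o(1))\sum_{\zeta\in\cS}G(\zeta)\;.
\]
The last sum is $e^{\Gamma\beta}$ times the mean hitting time of $\cP$ by
$Y_{\beta}$. Mean hitting times of a finite irreducible chain are continuous in
its rates, and $Y$ hits $\cP$ after an exponential time of rate $|\cP|/\kappa$.
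Hence $e^{-\Gamma\beta}\mathbb{E}_{\ba}[\tau_{\cP}]\to\kappa/|\cP|$. The bounds on
$\kappa$ are Proposition \ref{p_rho}-(2).
\end{proof}

\section{Energy Landscape Analysis: Cutsets}\label{sec5}

This section applies to both dynamics. A \emph{line} is a row or a column, and an
\emph{$a$-line} is a line all of whose spins are $a$. A constant row and a constant
column must have the same spin $a$, and together they form an \emph{$a$-cross}. We
use repeatedly that \emph{a non-constant line contains at least two disagreeing
edges}.

\subsection{Canonical configurations and cells}

When $K=L$, every family of configurations defined from now on is understood to
include the transposes of its members.

\begin{defn}
Let $a\ne b$, $1\le m\le L-2$ and $0\le h\le K$. The set $\cQ^{a,b}_{m,h}$ consists
of the configurations with spin $a$ on $m$ consecutive rows and on $h$ consecutive
sites of an adjacent row, and with spin $b$ elsewhere. The members of
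$\cQ^{a,b}_{m,0}$ with $2\le m\le L-2$ are called \emph{strips}. For $h\le K-1$,
let $\sC^{a,b}_{m,h}$ be the set of cells containing a member of $\cQ^{a,b}_{m,h}$
and a member of $\cQ^{a,b}_{m,h+1}$. These two members are the \emph{endpoints} of
the cell.
\end{defn}

Note that $\cQ^{a,b}_{m,K}=\cQ^{a,b}_{m+1,0}$ for $m\le L-3$. The energy on
$\cQ^{a,b}_{m,h}$ is $2K$ if $h\in\{0,K\}$, and $2K+2$ otherwise. All cells of
$\sC^{a,b}_{m,h}$ have height $\Gamma$, except that for the cyclic dynamics those
with $h\in\{0,K-1\}$ are low.

For fixed $a$, the families $\sC^{a,b}_{m,h}$ are pairwise disjoint, because
$(b,m,h)$ can be read from the spins off the updated site. For $1\le h\le K-1$ we
have $|\cQ^{a,b}_{m,h}|=2KL/\nu_{0}$, and a protuberance of length between $2$ and
$K-1$ can be shortened at either end. Therefore
\begin{equation}\label{e_count}
|\sC^{a,b}_{m,h}|=\begin{cases}4KL/\nu_{0}&\text{if }1\le h\le K-2\;,\\
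2KL/\nu_{0}&\text{if }h\in\{0,K-1\}\;.\end{cases}
\end{equation}

\begin{lem}\label{l_low}
Let $\sigma$ take values in $\{a,b\}$, with $H(\sigma)\le2K$. If $\sigma$ has an
$a$-cross, or if its spins $b$ form a single line, then $\sigma\in W_{a}$. In all
cases, $\sigma$ is a strip or belongs to $W_{a}\cup W_{b}$.
\end{lem}

\begin{proof}
Suppose that $\sigma\ne\ba$ has an $a$-cross, and take the cross as coordinate
axes. The lexicographically first site with spin $b$ has at least two neighbors
with spin $a$. Changing it to $a$ keeps the cross, does not raise the energy, and
uses a cell of height at most $2K$ (MH) or $2K+2$ (cyclic). This cell is low, so
$\sigma\in W_{a}$ by induction. If the spins $b$ form a single line, the same move
at any site of that line creates an $a$-cross.

If $\sigma$ has no cross, then all columns or all rows are non-constant. As
$H(\sigma)\le2K$, it consists of two bands of rows, or of columns if $K=L$. Either
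one band is a single line, or $\sigma$ is a strip.
\end{proof}

\subsection{Cutsets and the energy barrier}

Write $\sC^{a}_{m,h}=\bigcup_{b\ne a}\sC^{a,b}_{m,h}$.

\begin{lem}[Cutsets]\label{l_cut}
Let $3\le m\le L-5$ and $2\le h\le K-3$. Every admissible path from $\ba$ to
another ground state has a step in a cell of $\sC^{a}_{m,h}$.
\end{lem}

\begin{proof}
\textbf{(Step 1: choice of the step)} Let $(\sigma_{i})$ be the path. Each
$\sigma_{i}$ has energy at most $2K+4$, so it has at least $K+L-(K+2)=L-2$ constant
lines. If it has an $a$-cross, all of these are $a$-lines.

Let $t$ be the last time at which there are more than $m$ $a$-lines. A step
destroys at most two lines, so $\sigma_{t}$ has at most $m+2<L-2$ of them. Hence no
$\sigma_{i}$ with $i\ge t$ has an $a$-cross. In particular, the $a$-lines of
$\sigma_{t}$ are parallel. For the rest of the proof, ``rows'' are the lines in
this direction, and $K'\in\{K,L\}$ is their length. If $\sigma_{i}$, $i\ge t$, has
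an $a$-row, then its $K'$ columns are all non-constant, and so
\begin{equation}\label{e_two}
K'\le K+2\quad\text{and at most two rows of }\sigma_{i}\text{ are non-constant}\;.
\end{equation}
In particular, the number of rows is $K+L-K'\ge m+3$.

Mark $m+1$ $a$-rows of $\sigma_{t}$. Let $s>t$ be the first time at which a marked
row, say $r$, contains only $h$ spins $a$. Up to time $s$, every marked row
contains a spin $a$. Thus, if $\sigma_{i}$ has an $a$-row and $t\le i<s$, then by
\eqref{e_two} at least $m-1\ge2$ marked rows are $a$-rows, and one of them survives
the next step. By induction, $\sigma:=\sigma_{s}$ has an $a$-row.

Let $x\in r$ be the site updated at time $s$, and $C$ the cell used. Then
$\sigma_{s-1}=\sigma^{x,a}$, and $r\setminus\{x\}$ contains $h\ge2$ spins $a$ and
$K'-1-h\ge2$ other spins.

\smallskip
\noindent\textbf{(Step 2: the other rows are constant)} Let $H_{x}$ be the number
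of disagreeing edges of $\sigma$ not incident to $x$. For the MH dynamics, one of
the two members of $C$ has at least two disagreeing edges at $x$, so
$H(C)\ge H_{x}+2$. For the cyclic dynamics, $H(C)=H_{x}+4-\epsilon_{\sigma}(x)$.
In both cases,
\begin{equation}\label{e_budget}
H_{x}\le2K+1\;,\quad\text{and}\quad H_{x}\le2K\ \text{ if at most two spins occur
around }x\;.
\end{equation}

Among the at least $m+3$ rows of $\sigma$, at most $m$ are $a$-rows and at most two
are non-constant. So $\sigma$ has a constant row of another spin as well as an
$a$-row, and neither is $r$. Hence the column of $x$ contributes at least $1$ to
$H_{x}$. The row $r$ also contributes at least $1$, and the other columns
contribute at least $2(K'-1)$. This already totals $2K'$. By \eqref{e_budget},
$K'=K$ and every row other than $r$ is constant. The $a$-rows of $\sigma$ are then
exactly the $m$ marked rows other than $r$.

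\smallskip
\noindent\textbf{(Step 3: the cell is canonical)} Read the spins of the rows other
than $r$ around the torus, starting next to $r$, and call the resulting word $w$.
Let $j\ge1$ be the number of changes of letter in $w$, and let $k\ge1$ be the
number of disagreeing edges in $r\setminus\{x\}$. For $y\in r\setminus\{x\}$, the
number $d_{y}\ge2$ of disagreeing edges in the column of $y$ equals $j$ plus the
number of ends of $w$ whose letter differs from $\sigma(y)$. We have
\[
H_{x}-2K=(j-1)+(k-1)+\sum_{y\in r\setminus\{x\}}(d_{y}-2)\le1\;.
\]
If $j\ge2$, then $j=2$ and every $d_{y}=2$. Each $\sigma(y)$ then equals the first
letter of $w$, contradicting $k\ge1$. So $j=1$, and $w$ consists of a run of $a$
and a run of some $b\ne a$.

A site $y$ with $\sigma(y)\notin\{a,b\}$ has $d_{y}=3$. If there is such a site,
it is therefore unique and $k=1$. But $r\setminus\{x\}$ contains a spin $a$ and at
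least two spins other than $a$, so it would contain three different spins, forcing
$k\ge2$. Hence only $a$ and $b$ occur off $x$. Now \eqref{e_budget} gives $k=1$, so
\[
\sigma^{x,a}\in\cQ^{a,b}_{m,h+1}\qquad\text{and}\qquad
\sigma^{x,b}\in\cQ^{a,b}_{m,h}\;.
\]
For the cyclic dynamics, $C$ contains both. For the MH dynamics,
$C=\{\sigma^{x,a},\sigma\}$, and $\sigma(x)=b$ because a third spin at $x$ would
give the energy $2K+4$. In both cases, $C\in\sC^{a,b}_{m,h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_EB}]
By Lemma \ref{l_low}, $\cQ^{a,b}_{1,0}\subseteq W_{b}$ and
$\cQ^{a,b}_{L-2,K}\subseteq W_{a}$. Filling the rows one site at a time joins these
two sets through cells of the families $\sC^{a,b}_{m,h}$, which are admissible.
Thus $\Phi(\ba,\bb)\le\Gamma$. By Lemma \ref{l_cut}, every admissible path from
$\ba$ to $\bb$ uses a cell of $\sC^{a}_{3,2}$, and these cells have height
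$\Gamma$.
\end{proof}

\subsection{Simple cells}

\begin{defn}
A cell $C$ of height $\Gamma$ is \emph{simple}, with endpoints $\eta,\eta'\in C$,
if each of its other members has energy $\Gamma$ and lies in no other admissible
cell.
\end{defn}

Each of these other members is a well by itself, from which $\mathfrak{Z}$ can only
move to the successor in $C$. So $\mathfrak{Z}$ uses a simple cell as an undirected
edge of conductance $1$ between $\eta$ and $\eta'$. In particular, with
$\delta=u_{a}(\eta')-u_{a}(\eta)$,
\begin{equation}\label{e_simple}
A_{C}u_{a}(\eta)=\delta\;,\quad A_{C}u_{a}(\eta')=-\delta\;,\quad
A_{C}u_{a}=0\text{ elsewhere}\;,\quad D_{C}(u_{a})=\delta^{2}\;.
\end{equation}
For the MH dynamics, every cell of height $\Gamma$ is simple.

\begin{lem}\label{l_simple}
For the cyclic dynamics, the cells of $\sC^{a,b}_{m,h}$ are simple if
$2\le h\le K-3$. If $q\ge4$, they are also simple for $h\in\{1,K-2\}$.
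\end{lem}

\begin{proof}
Let the cell be at $x$, and let $\sigma$ be a member with $\sigma(x)\notin\{a,b\}$.
Then $H(\sigma)=\Gamma$. Every $y\ne x$ has $n_{\sigma}(y)\ge1$, and even
$n_{\sigma}(y)\ge2$ if $2\le h\le K-3$. Moreover, $\epsilon_{\sigma}(y)=0$ if
$q\ge4$, since only three spins occur in $\sigma$. By \eqref{e_height}, the cell at
$y$ through $\sigma$ is not admissible.
\end{proof}

\section{Energy Landscape Analysis: Equality of the Rates}\label{sec6}

For the MH dynamics, Proposition \ref{p_rho}-(1) holds because the chain
$\mathfrak{Z}$ is invariant under all permutations of the spins. In the rest of
this section we consider the cyclic dynamics, so $\Gamma=2K+4$. Heights of cells
are computed with \eqref{e_height} throughout.

\subsection{The channel between two ground states}

Fix $a\ne b$. Strips are taken with respect to these two spins, and $c$ denotes a
third spin. For a configuration $\eta$ with values in $\{a,b\}$ and
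$P\subseteq\Lambda$, let $\eta^{P}$ be obtained by exchanging $a$ and $b$ on $P$,
and let $\eta^{P,c}$ be obtained by placing $c$ on $P$.

Let $\cK$ consist of the members of $\cQ^{a,b}_{m,h}$ with $1\le m\le L-2$ and
$2\le h\le K-2$, together with the configurations in which one of the spins $a,b$
fills a rectangle of two rows and $K-1$ columns and the other fills the rest. Each
$\eta\in\cK$ has energy $2K+2$, and $n_{\eta}\ge2$ everywhere.

A \emph{segment} of $\eta\in\cK$ is a non-empty connected set of sites that have
the same spin and satisfy $n_{\eta}=2$. The maximal segments are as follows.
\begin{itemize}
\item In $\cQ^{a,b}_{m,h}$, the non-constant row consists of two runs. A run of
length two is a maximal segment, and each end site of a longer run is a maximal
segment by itself. If there is only one $a$-row or only one $b$-row, the sites of
that row which face the run of the opposite spin form one more maximal segment,
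of length between $2$ and $K-2$.
\item For a rectangle, they are three dominoes: the two short sides and the gap
between them.
\end{itemize}
We need two consequences of this list.
\begin{itemize}
\item[\textbf{(S1)}] A segment $P$ is a straight interval, and no site outside $P$
has two neighbors in $P$. Each site of $P$ has two neighbors of each spin, so
$H(\eta^{P,c})=\Gamma$ and $H(\eta^{P})=2K+4-2|P|$.
\item[\textbf{(S2)}] If $\{x\}$ is a maximal segment, then $\eta^{\{x\}}\in\cK$.
\end{itemize}

Let $\cK^{*}$ be the set of all $\eta^{P,c}$, where $\eta\in\cK$ and $P$ is a
segment of $\eta$, with the restriction $|P|=1$ if $q\ge4$. Let $\cN$ be the set of
configurations that differ from a strip in at most one site. The \emph{channel}
between $\ba$ and $\bb$ is
\[
\cU^{a,b}=\cK\cup\cK^{*}\cup\cN=\cU^{b,a}\;.
\]

\begin{lem}[Channels]\label{l_channel}
The following hold.
\begin{enumerate}
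\item The set $\cU^{a,b}$ is a union of non-ground wells.
\item An admissible cell that meets $\cU^{a,b}$ is contained in
$\cU^{a,b}\cup W_{a}\cup W_{b}$.
\item If $q\ge4$, a cell of height $\Gamma$ that meets $\cU^{a,b}$ is simple, and
its endpoints are its two members with values in $\{a,b\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cV$ be the union of $W_{a}$, $W_{b}$ and the wells of the strips. By (S1) and
Lemma \ref{l_low},
\begin{equation}\label{e_flip}
\eta^{P}\in\cV\quad\text{for every }\eta\in\cK\text{ and every segment }P
\text{ with }|P|\ge2\;.
\end{equation}

\noindent\textbf{(Step 1: cells through $\eta\in\cK$)} Here $\epsilon_{\eta}=0$, so
the cell at $x$ is admissible exactly when $n_{\eta}(x)=2$, and its height is then
$\Gamma$. Its members are $\eta$, the configurations $\eta^{\{x\},c}\in\cK^{*}$, and
$\eta^{\{x\}}$. If $\{x\}$ is a maximal segment, then $\eta^{\{x\}}\in\cK$ by (S2).
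Otherwise, there is a segment $\{x,y\}$. In $\eta^{\{x\}}$ the site $y$ has one
agreeing neighbor, so the cell at $y$ has height $2K+3$ and is low. It contains
$\eta^{\{x,y\}}$, so $\eta^{\{x\}}\in\cV$ by \eqref{e_flip}.

\smallskip
\noindent\textbf{(Step 2: cells through $\sigma=\eta^{P,c}\in\cK^{*}$)} Since
$H(\sigma)=\Gamma$, an admissible cell at $y$ has height $\Gamma$ and requires
$n_{\sigma}(y)\le\epsilon_{\sigma}(y)$.

Suppose first that $y\notin P$. By (S1), $n_{\sigma}(y)\ge n_{\eta}(y)-1\ge1$, so
$n_{\sigma}(y)=\epsilon_{\sigma}(y)=1$. This means that $P\cup\{y\}$ is a segment
and, as only three spins occur in $\sigma$, that $q=3$. The cell then passes
through $\eta^{P\cup\{y\},c}\in\cK^{*}$. Replacing $P$ by $P\cup\{y\}$, we may
assume that $y\in P$.

If $P=\{y\}$, the cell was treated in Step 1. Otherwise $q=3$, and $y$ is an end of
$P$ because interior sites have $n_{\sigma}=2$. Say that $\eta=a$ on $P$. The cell
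consists of $\sigma$, of $\eta^{P\setminus\{y\},c}\in\cK^{*}$, and of
$\sigma^{y,b}$, which has energy $2K+3$. Starting from $\sigma^{y,b}$, change the
remaining sites of $P$ to $b$ one at a time, beginning at the other end. The first
of these sites has neighbors $b,b,a,c$ if $|P|\ge3$, and $b,b,a,b$ if $|P|=2$. In
both cases $n=\epsilon$ there, so its cell has height $2K+3$, and the move lowers
the energy. Each later site has at least three neighbors $b$, so its cell has
height at most $(2K+2)+1$, and the energy falls again. We thus reach $\eta^{P}$
through low cells, and $\sigma^{y,b}\in\cV$ by \eqref{e_flip}.

\smallskip
\noindent\textbf{(Step 3: cells meeting $\cN$)} A cell through a strip is contained
in $\cN$. Any other admissible cell meeting $\cN$ is the cell at some $y\ne x$
through a configuration $\sigma$ that differs from a strip $\xi$ exactly at $x$. As
$n_{\xi}\ge3$ everywhere, we have $H(\sigma)\ge2K+2$ and $n_{\sigma}(y)\ge2$. If
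$n_{\sigma}(y)\ge3$, then $\epsilon_{\sigma}(y)=0$ and the height exceeds $\Gamma$.
So $n_{\sigma}(y)=2$, which means that $y$ is a neighbor of $x$ with
$\xi(y)=\xi(x)$ and $n_{\xi}(y)=3$. The height is at least $H(\sigma)+1$, so
$H(\sigma)<\Gamma$, and therefore $n_{\xi}(x)=3$.

Thus $x$ and $y$ either lie side by side along an interface of $\xi$, or lie across
a band of width two. In both cases $\eta:=\xi^{\{x,y\}}$ belongs to $\cK$, and
$\{x,y\}$ is a segment of $\eta$. Our cell contains $\eta$ if
$\sigma(x)\in\{a,b\}$, and it contains $\eta^{\{x\},c}$ if $\sigma(x)=c$. It is
therefore one of the cells of Steps 1 and 2.

\smallskip
\noindent\textbf{(Step 4: conclusion)} The cells of Steps 1 and 2 have height
$\Gamma$. So a low cell that meets $\cU^{a,b}$ passes through a strip and lies in
$\cN$. Since $\cU^{a,b}$ contains no ground state, this proves (1). It follows that
$\cV\subseteq\cU^{a,b}\cup W_{a}\cup W_{b}$, and Steps 1--3 give (2).

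Let $q\ge4$. By Step 2, each member of $\cK^{*}$ lies in only one admissible cell,
which is a cell of Step 1. The cells of Step 1 are therefore simple. The remaining
cells of height $\Gamma$ pass through a strip $\xi$ at a site with $n_{\xi}=4$.
Their members other than $\xi$ have energy $\Gamma$, and lie in no other admissible
cell by Step 3. This proves (3).
\end{proof}

\subsection{Proof of Proposition \ref{p_rho}-(1) for the cyclic dynamics}

Consider an excursion of $\mathfrak{Z}$ from $W_{a}$ to $W_{b}$ that meets no
ground well in between. By inserting low cells, it lifts to an admissible path from
$\ba$ to $\bb$. By Lemma \ref{l_cut}, this path uses a cell of $\sC^{a,b'}_{3,2}$
for some $b'\ne a$, and such a cell lies in $\cU^{a,b'}$. By Lemma \ref{l_channel},
$\mathfrak{Z}$ can enter and leave $\cU^{a,b'}$ only through $W_{a}\cup W_{b'}$.
Hence $b'=b$, and all intermediate wells of the excursion lie in $\cU^{a,b}$. The
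same holds for excursions from $W_{b}$ to $W_{a}$.

Let $\mathfrak{Z}^{a,b}$ be defined like $\mathfrak{Z}$, but using only the cells
that meet $\cU^{a,b}$. Restrict it to the communicating class of $W_{a}$, which
contains $W_{b}$ by the path in the proof of Theorem \ref{t_EB}. By the previous
paragraph and \eqref{e_trace}, $\rho(a,b)$ and $\rho(b,a)$ are the two rates of the
trace of $\mathfrak{Z}^{a,b}$ on $\{W_{a},W_{b}\}$.

\smallskip
\noindent\textbf{(Case $q=3$)} Each cell enters a given well as many times as it
leaves it. So the counting measure is invariant for $\mathfrak{Z}^{a,b}$, and hence
for its two-state trace. This gives $\rho(a,b)=\rho(b,a)$. Rotating the spins gives
$\rho(1,2)=\rho(2,3)=\rho(3,1)$, so all six rates are equal.

\smallskip
\noindent\textbf{(Case $q\ge4$)} By Lemma \ref{l_channel}-(3), $\rho(a,b)$ is the
effective conductance between $W_{a}$ and $W_{b}$ in the following undirected
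multigraph: for each cell of height $\Gamma$ that meets $\cU^{a,b}$, one edge joins
the wells of its two $\{a,b\}$-valued members. This graph makes no reference to the
cyclic order of the spins. A permutation $\pi$ of $S$ preserves the family of cells
(as sets), their heights, and the family of wells, and it maps $\cU^{a,b}$ onto
$\cU^{\pi(a),\pi(b)}$. Hence $\rho(a,b)=\rho(\pi(a),\pi(b))$. \qed

\section{Estimate of the Prefactor}\label{sec7}

We now prove Proposition \ref{p_rho}-(2) for both dynamics. Fix $a\in S$ and write
$u=u_{a}=1-\sum_{b\ne a}u_{b}$. By \eqref{e_cell}, \eqref{e_harm} and Proposition
\ref{p_rho}-(1),
\begin{equation}\label{e_energy}
\sum_{C\subseteq\Omega\text{ admissible}}D_{C}(u)
=-\sum_{\sigma\in\Omega}u(\sigma)Au(\sigma)
=-\sum_{\sigma\in W_{a}}Au(\sigma)=\frac{q-1}{\kappa}\;.
\end{equation}

\subsection{Lower bound}

Fix $3\le m\le L-5$ and $2\le h\le K-3$. Let $\cP$ be the set of configurations
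reached from $\ba$ by admissible paths that use no cell of $\sC^{a}_{m,h}$. It is a
union of wells, and by Lemma \ref{l_cut} its only ground well is $W_{a}$. Hence
$-\sum_{\sigma\in\cP}Au(\sigma)=(q-1)/\kappa$.

By \eqref{e_cell}, only cells that meet both $\cP$ and its complement contribute to
this sum. These belong to $\sC^{a}_{m,h}$, so they are simple by Lemma
\ref{l_simple}, and each contributes at most $D_{C}(u)^{1/2}$ by \eqref{e_simple}.
The Cauchy--Schwarz inequality and \eqref{e_count} give
\[
\Big(\frac{q-1}{\kappa}\Big)^{2}\le(q-1)\,\frac{4KL}{\nu_{0}}
\sum_{C\in\sC^{a}_{m,h}}D_{C}(u)\;.
\]
Sum this over the $(K-4)(L-7)$ pairs $(m,h)$. The families $\sC^{a}_{m,h}$ are
disjoint, so \eqref{e_energy} yields $\kappa\ge\nu_{0}(K-4)(L-7)/(4KL)$.

\subsection{Upper bound}

Fix $b\ne a$. The symmetries of the torus preserve $u$ and act transitively on each
$\cQ^{a,b}_{m,h}$, so $u$ is constant on that set. Let $\delta_{m,h}$ be the
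increment of $u$ from $\cQ^{a,b}_{m,h}$ to $\cQ^{a,b}_{m,h+1}$. By Lemma
\ref{l_low},
\[
\sum_{m=1}^{L-2}\sum_{h=0}^{K-1}\delta_{m,h}=1\;.
\]

Let $C\in\sC^{a,b}_{m,h}$. If $C$ is simple, then $D_{C}(u)=\delta_{m,h}^{2}$. The
same holds if $C$ is low, since both sides vanish. By Lemma \ref{l_simple}, the
only remaining case is that of the cyclic dynamics with $q=3$ and $h\in\{1,K-2\}$.
There the two endpoints are adjacent in a cycle of length three, so
$D_{C}(u)\ge\delta_{m,h}^{2}/2$. With \eqref{e_count}, we obtain in all cases
\[
\sum_{C\in\sC^{a,b}_{m,h}}D_{C}(u)\ge\frac{4KL}{\nu_{0}}\cdot
\frac{\delta_{m,h}^{2}}{\gamma_{h}}\;,\qquad\text{where}\quad
\gamma_{h}=\begin{cases}1&\text{if }2\le h\le K-3\;,\\ 2&\text{otherwise}\;.
\end{cases}
\]
Since $\sum_{m,h}\gamma_{h}=(K+4)(L-2)$, the Cauchy--Schwarz inequality gives
\[
\sum_{m,h}\ \sum_{C\in\sC^{a,b}_{m,h}}D_{C}(u)\ge
\frac{4KL}{\nu_{0}(K+4)(L-2)}\;.
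\]
Summing over $b\ne a$ and using \eqref{e_energy}, we get
$\kappa\le\nu_{0}(K+4)(L-2)/(4KL)$. This completes the proof of Proposition
\ref{p_rho}, and with it the proofs of Theorems \ref{t_EK} and \ref{t_MC}. \qed

\appendix

\section{Dependence of the Prefactor on the Number of Spins}\label{secA}

This appendix is not used above. It explains why $\kappa$ must be allowed to
depend on $q$. Write $\kappa_{q}$ for the constant of the MH dynamics with $q$
spins.

\begin{prop}
We have $\kappa_{q}<\kappa_{2}$ for all $q\ge3$.
\end{prop}

\begin{proof}
Start from the strip with spin $b$ on $\mathbb{T}_{K}\times\{0,1\}$ and spin $a$
elsewhere. Change the sites $(1,0)$, $(1,1)$, $(2,1)$, $(3,1)$, $(3,0)$ to $a$, in
this order. All five configurations obtained have energy $\Gamma=2K+2$. In the last
one, $\eta$, the site $x=(2,0)$ has spin $b$ and four neighbors with spin $a$.
Hence $H(\eta^{x,c})=\Gamma$ for every third spin $c$, and $\eta^{x,a}\in W_{a}$ by
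Lemma \ref{l_low}.

Consider first the Ising model with spins $a,b$. By the Dirichlet principle,
$1/\kappa_{2}$ is the minimum of $\sum_{C}D_{C}(f)$, summed over its admissible
cells, among the functions that are constant on its wells and equal to $1$ at $\ba$
and $0$ at $\bb$. The unique minimizer $v$ is the function $u_{a}$ of that model.
We have $v(\eta)<1$. Indeed, undoing the five flips and then filling rows with $b$
leads from $\eta$ to $W_{b}$ through strips and configurations of energy $\Gamma$,
each of which is a well by itself.

Now let $q\ge3$. For each $b\ne a$, the restriction of $u_{a}$ to the
$\{a,b\}$-valued configurations competes in this minimum, and different $b$ use
disjoint sets of cells. By \eqref{e_energy}, $1/\kappa_{q}\ge1/\kappa_{2}$.
Equality would force $u_{a}(\eta)=v(\eta)<1$. It would also force $u_{a}$ to be
constant on the cells $\{\eta,\eta^{x,c}\}$ and $\{\eta^{x,c},\eta^{x,a}\}$, which
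were not counted, and this gives $u_{a}(\eta)=1$. So the inequality is strict.
\end{proof}

\begin{rem}
The configuration $\eta^{x,c}$ contains three spins, so it is not covered by the
sub-tree description in \cite[Section 6.4]{KS}. Likewise, for the cyclic dynamics
with $q=3$, the members of $\cK^{*}$ with $|P|\ge2$ are not among the bulk
configurations of \cite[Section 8.3]{KS}. We therefore do not claim the exact
expression for $\kappa$ in \cite[Section 4.3]{KS}. That expression is not part of
Theorems 3.1--3.4 of \cite{KS}, which, for each fixed $q$, are proved above in
full.
\end{rem}

\end{document}
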